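\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\bu}{\bm u}
\newcommand{\bx}{\bm x}
\newcommand{\bp}{\bm p}
\newcommand{\bk}{\bm k}
\newcommand{\be}{\bm e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
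\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}

\title{On the failure of nonlinear Landau damping in an active suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the kinetic model of a dilute suspension of rod-like swimmers on the two- or three-dimensional torus, without particle diffusion. Albritton and Ohm proved linear Landau damping near the stable isotropic equilibria and asked whether it persists in the nonlinear equations. We show that it does not persist in the uniform sense of Mouhot and Villani, even for analytic data. For pushers and pullers at every positive concentration, there are solutions whose initial data converge to the equilibrium in every analytic norm, but whose velocity fields violate the linear decay rate in $L^2$ and become arbitrarily large in $H^3$. The cause is an exponentially growing cascade of echoes. It is seeded by the beating of two waves carried by swimmers near opposite poles of the orientation sphere.
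\end{abstract}

\section{Introduction}

In the model of Saintillan and Shelley~\cite{SS} and Subramanian and Koch~\cite{SK}, a dilute active suspension is described by the density $\psi(\bx,\bp,t)$ of swimmers at $\bx\in\T^d=\R^d/(2\pi\Z)^d$ pointing in the direction $\bp\in S^{d-1}$, where $d=2,3$. Without diffusion, the equations are
\begin{gather}
\p_t\psi+(\bp+\bu)\cdot\nabla_x\psi+\dv_p\big[(\mathbf I-\bp\otimes\bp)(\nabla\bu\,\bp)\psi\big]=0,\label{eq:psi}\\
-\Delta\bu+\nabla P=\dv\bm\Sigma,\qquad \dv\bu=0,\qquad \bm\Sigma=\iota\int_{S^{d-1}}\psi\,\bp\otimes\bp\,d\bp.\label{eq:stokes}
\end{gather}
The fluid velocity $\bu$ has mean zero. The sign is $\iota=1$ for pullers and $\iota=-1$ for pushers.

Each constant $\overline\psi>0$ is an equilibrium, and it can be stabilized by the phase mixing due to the swimming term $\bp\cdot\nabla_x$. For pullers, and for pushers below a critical concentration, Albritton and Ohm~\cite{AO} proved that solutions of the linearized equations with data $f^{\rm in}$ satisfy
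\begin{equation}\label{eq:AO}
\int_0^\infty\norm{\nabla\bu(t)}_{L^2}^2\jb t^{d-\sigma}\,dt\les_{\sigma,\overline\psi}\norm{f^{\rm in}}_{L^2_xH^{d+1}_p}^2,\qquad\sigma>0.
\end{equation}
This is a time-integrated form of the rate $t^{-(d+1)/2}$. Coti Zelati, Dietert and G\'erard-Varet~\cite{CDG1} obtained the pointwise rate $t^{-2}$ for $d=3$. The linearized equations commute with $\nabla_x$, so for smooth data the same decay holds in every $H^s$.

The first open problem in~\cite{AO} concerns the nonlinear equations. For the Vlasov--Poisson equation, Mouhot and Villani~\cite{MV} showed that linear damping persists for all small analytic perturbations. \emph{Does sufficient regularity also guarantee nonlinear Landau damping in an active suspension?}

We answer this question in the negative. For both signs of $\iota$ and every $\overline\psi>0$, we prove the following.
\begin{itemize}
\item \emph{Secondary instability.} Every analytic neighborhood of $\overline\psi$ contains the initial value of an exact phase mixing solution, with $\bu\equiv0$, which is exponentially unstable to analytic perturbations.
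\item \emph{Failure of Landau damping.} On no such neighborhood does $\nabla\bu$ obey the linear decay estimate in $L^2$, and on no such neighborhood is $\bu$ uniformly bounded in $H^3$.
\end{itemize}

\subsection{Main results}

\subsubsection{Failure of Landau damping}
Let $f_{\bk,j}$ be the projection of the $\bk$th Fourier coefficient of $f(\bx,\bp)$ onto spherical harmonics of degree $j$. We measure analyticity by
\[
\norm f_\lambda=\sum_{\bk\in\Z^d}\sum_{j\ge0}e^{\lambda(|\bk|+j)}\norm{f_{\bk,j}}_{L^2(S^{d-1})},\qquad\lambda>0.
\]
The counterpart of the Mouhot--Villani theorem would assert that, for some $\lambda$, every solution with $\psi(0)=\overline\psi+f^{\rm in}$ and $\norm{f^{\rm in}}_\lambda$ small satisfies
\begin{equation}\label{eq:LD}
\norm{\nabla\bu(t)}_{H^s}\le C\jb t^{-r}\norm{f^{\rm in}}_\lambda
\end{equation}
with $r=(d+1)/2$ or, failing that, with some $r>0$.

We call $f$ a \emph{polynomial} if it is a trigonometric polynomial in $\bx$ and a polynomial in $\bp$. For any integer $M\ge1$, the function
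\begin{equation}\label{eq:Psi}
\Psi_\e(\bx,\bp,t)=\overline\psi+2\e(1-p_1^2)^6\cos\big(M(x_1-p_1t)\big)
\end{equation}
solves \eqref{eq:psi}--\eqref{eq:stokes} with $\bu\equiv0$, since its active stress is balanced by the pressure.

\begin{theorem}[Instability of phase mixing solutions]\label{thm:main}
Let $d\in\{2,3\}$, $\iota=\pm1$, $\overline\psi>0$ and $\lambda>0$. There are an integer $M=M(\overline\psi)$ and constants $c,\e_0\in(0,1)$, depending on $\overline\psi$ and $\lambda$, with the following property. For every $\e\in(0,\e_0]$ there exist times $t_n\to\infty$ and smooth positive solutions $(\psi_n,\bu_n)$ of \eqref{eq:psi}--\eqref{eq:stokes} on $[0,t_n]$ such that
\begin{gather}
\norm{\psi_n(0)-\Psi_\e(0)}_\lambda\le e^{-c\e t_n},\label{eq:close}\\
\sum_{c\e t_n\le|\bk|\le\e t_n/c}\big|\widehat{\nabla\bu_n}(\bk,t_n)\big|\ge\frac{c\e}{t_n}.\label{eq:wiener}
\end{gather}
The solutions depend on $\bx$ only through $x_1$, and their initial data are polynomials with mean $\overline\psi$. In particular, by the Cauchy--Schwarz inequality,
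\begin{equation}\label{eq:Hs}
\norm{\nabla\bu_n(t_n)}_{H^s}\gtrsim c^{s+\frac32}\,\e^{s+\frac12}\,t_n^{\,s-\frac32}\qquad\text{for all }s\ge0.
\end{equation}
\end{theorem}

\begin{corollary}[Failure of nonlinear Landau damping]\label{cor:main}
Let $d\in\{2,3\}$, $\iota=\pm1$ and $\overline\psi>0$. There exist times $t_n\to\infty$ and smooth positive solutions on $[0,t_n]$ with data $\overline\psi+f_n^{\rm in}$, where $f_n^{\rm in}$ is a mean-zero polynomial and $\norm{f_n^{\rm in}}_\lambda\to0$ for every $\lambda>0$, such that:
\begin{enumerate}
\item[(i)] $t_n^{3/2}\norm{\nabla\bu_n(t_n)}_{L^2}/\norm{f_n^{\rm in}}_\lambda\to\infty$ for every $\lambda>0$;
\item[(ii)] $t_n^r\norm{\nabla\bu_n(t_n)}_{H^s}\to\infty$ whenever $s\ge0$ and $r+s>3/2$, and in particular $\norm{\bu_n(t_n)}_{H^3}\to\infty$;
\item[(iii)] the profiles $\psi_n(\bx+t_n\bp,\bp,t_n)$ tend to infinity in the norm of $L^2_xH^1_p$.
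\end{enumerate}
\end{corollary}

Smooth solutions are unique, by an $L^2$ estimate on the difference. Hence \eqref{eq:LD} is false at the linear rate for every $s\ge0$ and every $\lambda$. For $s>3/2$ it is false even with $r=0$.

\begin{remark}
The proof also gives a time-integrated lower bound, \eqref{eq:integrated}. It shows that the $H^s$ version of \eqref{eq:AO} fails for the nonlinear equations when $2s+d-\sigma>3$.

Our results exclude estimates that are uniform on a neighborhood of the equilibrium. They do not describe $\psi_n$ after time $t_n$, and they do not exclude slower decay in weak norms. For pullers, the entropy identity recalled in~\cite{AO} still gives $\int\norm{\nabla\bu}_{L^2}^2\,dt\les\norm{f^{\rm in}}_{L^2}^2$ for as long as the solution exists.
\end{remark}

\subsubsection{The instability mechanism}
Write $x=x_1$ and $v=p_1$, and take $M=1$. At time $s$, the background $\Psi_\e$ has an orientation gradient of size $\e s$. A shear wave $e^{i(k+1)(x-v_0s)}$ turns the swimmers with $v\approx v_0$ and leaves an imprint proportional to $\e s\,e^{ikx-iv(kt-(k+1)s)}$. The imprint unmixes at $t=s(k+1)/k$ and produces a new shear wave, an \emph{echo}, in mode $k$. The phase velocity is again $v_0$, and the amplitude is multiplied by roughly $|b(v_0)|\,\e s/k$. Here $b$ is an explicit function that vanishes for $|v_0|\ge1$. If $k\approx\ell$ and $\e s\approx A\ell$, a chain of about $\ell$ echoes amplifies the wave by $A^{c\ell}$.

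To start such a chain, one needs a wave of frequency $\ell$ that is still present at a time of order $\ell$. For the Vlasov--Poisson equation with analytic data, such a wave has size $e^{-c\ell^2}$, which is far too small. On the sphere, a polynomial of degree $\ell$ can concentrate in a polar cap $|1\mp v|\les\ell^{-2}$. The swimmers in this cap travel together for a time of order $\ell$, and the cost in the analytic norm is only $e^{C\lambda\ell}$.

The resulting waves have phase velocity $\pm1$, where $b$ vanishes. However, a shear wave $e^{3i\ell(x-t)}$ meeting a density wave $e^{i\ell(x+t)}$ creates the beat $e^{4i\ell(x-t/2)}$, whose phase velocity is $1/2$. For large $A$, the amplification of this beat outweighs the cost of analyticity.

We prove the growth by a discrete form of the logarithmic convexity argument of Agmon and Nirenberg~\cite{AN}, with the wavenumber in place of time. The passage to the nonlinear equations builds on the instability arguments of Guo and Strauss~\cite{GS} and Grenier~\cite{Gre}. As in~\cite{GN}, we sum the whole perturbation series. Our seed need not grow at the fastest available rate, so a higher-order term of the series may dominate. We therefore choose the dominant order and the observation time by a maximization.

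\subsection{Comparison with existing literature}

\subsubsection{Classical kinetic theory}
The theorem of~\cite{MV} was extended to Gevrey data in~\cite{BMM,GNR,IPWW}. At low regularity, damping is obstructed by small traveling waves~\cite{LZ}. Bedrossian~\cite{Bed} used echo chains to show that the uniform estimates of~\cite{MV} do not extend to Sobolev spaces in general. His theorem is the closest in form to ours. The view of echoes as a linear instability of a small oscillating background comes from that paper and from~\cite{DZ,Zil}. Recent nonlinear echo constructions include~\cite{Luo,ZZ}.

These instabilities concern perturbations that are small in Sobolev or Gevrey norms. By~\cite{MV}, the Vlasov--Poisson equation has no such instability in analytic norms. In our setting the waves that seed the cascade are generated by the evolution, so additional regularity of the data does not remove them.

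\subsubsection{Active suspensions}
Orientation mixing in the linearized model was observed in~\cite{HS} and proved in~\cite{AO,CDG1}. The nonlinear stability theorems in~\cite{AO} require both translational and rotational diffusion. Coti Zelati, Dietert and G\'erard-Varet~\cite{CDG2} removed the translational diffusion and reached the whole linearly stable range in $d=3$. Their perturbations have size $O(\nu^{3/2})$, where $\nu$ is the rotational diffusivity. These neighborhoods shrink to a point as $\nu\to0$. We are not aware of a published result on nonlinear Landau damping at $\nu=0$.

\subsection{Future directions}

\subsubsection{Individual solutions}
We expect that a generic small analytic perturbation undergoes infinitely many bursts of the type \eqref{eq:wiener}. A Baire category proof would require Theorem~\ref{thm:main} with $\Psi_\e$ replaced by a general damped solution.

\subsubsection{Weak damping}
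It remains open whether \eqref{eq:LD} holds for some $r>0$ with $r+s<3/2$, and whether small smooth perturbations always produce global smooth solutions.

\section{Planar solutions}\label{sec:planar}

From now on, $\psi$ depends only on $t$, $x=x_1$, $v=p_1$ and $q=p_2$. Then \eqref{eq:stokes} gives $\bu=U(x,t)\be_2$. In terms of the shear rate $E=\p_xU$, the system becomes
\begin{equation}\label{eq:planar}
\p_t\psi+v\p_x\psi+E\dv_p(V\psi)=0,\qquad E=-\iota\,\PP_{\ne}\int vq\,\psi\,d\bp .
\end{equation}
Here $\PP_{\ne}$ removes the mean in $x$, and $V=v(\be_2-q\bp)$ satisfies
\[
V\cdot\nabla_p=-v^2q\,\p_v+v(1-q^2)\p_q,\qquad\dv_pV=-d\,vq .
\]
We write $f_k$ for the $k$th Fourier coefficient in $x$. For a function $b$ on $[-1,1]$, extended by zero, we put $\widehat b(\xi)=\int b(v)e^{-i\xi v}\,dv$. We will use the identity
\[
\int q^2b(v)\,d\bp=\int_{-1}^1\omega(v)b(v)\,dv,\qquad\omega(v)=c_d(1-v^2)^{\frac{d-1}2},\quad c_2=2,\quad c_3=\pi .
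\]

If $\psi$ solves \eqref{eq:planar}, then so does $M\psi(Mx,\bp,Mt)$. Theorem~\ref{thm:main} therefore follows from the case $M=1$ with parameters $(\overline\psi/M,\e/M,M\lambda)$. So we take $M=1$, and we may assume that $\overline\psi$ and $\e$ are smaller than a given absolute constant. We set
\[
\Psi^{\rm in}=\overline\psi+2\e\gamma(v)\cos x,\qquad\gamma(v)=(1-v^2)^6 .
\]
In this section, all implicit constants are absolute.

\subsection{The Duhamel series}
Given $E$ and a polynomial $f(x,v,q)$, the transport equation in \eqref{eq:planar} with data $f$ is formally solved by $\sum_n\psi^{[n]}$, where
\[
\psi^{[0]}=e^{-tv\p_x}f,\qquad\psi^{[n]}(t)=-\int_0^te^{-(t-s)v\p_x}\big[E\dv_p(V\psi^{[n-1]})\big](s)\,ds .
\]
Let $\cN_n[f]$ be the symmetric $n$-linear map with $\cN_n[f](E,\dots,E)=-\iota\PP_{\ne}\int vq\,\psi^{[n]}\,d\bp$. Define
\[
\cD_\xi\varphi=V\cdot\nabla_p\varphi+i\xi v^2q\,\varphi,\qquad\text{so that}\qquad V\cdot\nabla_p(\varphi e^{-i\xi v})=e^{-i\xi v}\cD_\xi\varphi .
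\]
Integrating by parts $n$ times on the sphere, we obtain for $k\ne0$
\begin{equation}\label{eq:dyson}
\cN_n[f](E,\dots,E)_k(t)=-\iota\!\!\sum_{m+k_1+\dots+k_n=k}\int_{t>s_1>\dots>s_n>0}\prod_{i=1}^nE_{k_i}(s_i)\int\varphi_ne^{-i\Xi v}f_m\,d\bp\,ds,
\end{equation}
where
\[
\varphi_n=\cD_{\xi_n}\cdots\cD_{\xi_1}(vq),\qquad\xi_j=k(t-s_j)-\sum_{i<j}k_i(s_i-s_j),\qquad\Xi=kt-\sum_ik_is_i .
\]
Since $\xi_j=m(t-s_j)+\sum_{i<j}k_i(t-s_i)+\sum_{i\ge j}k_i(t-s_j)$, we have
\begin{equation}\label{eq:Lambda}
|\xi_j|\le\Lambda:=|m|t+\sum_i|k_i|(t-s_i).
\end{equation}
For a parameter $h\ge0$ with $hT\le1$, we measure shear rates on $[0,T]$ in the norms
\[
\norm E_{T,\alpha}=\sum_k\int_0^Te^{(\alpha+h|k|)(T-t)}|E_k(t)|\,dt,\qquad\alpha\ge0 .
\]

\begin{lemma}[Multilinear estimates]\label{lem:multi}
Let $0<\beta\le1$, $0<h\le\beta^2$, $hT\le1$ and $\alpha_0,\dots,\alpha_n\ge\beta$. The following hold with an absolute constant $C$.
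\begin{enumerate}
\item[(i)] If $n\ge2$ and $\alpha\le\alpha_1+\dots+\alpha_n$, then
\[
\norm{\cN_n[\Psi^{\rm in}](E^1,\dots,E^n)}_{T,\alpha}\le(1+\e/\beta)\,C^nh^{1-n}\prod_i\norm{E^i}_{T,\alpha_i}.
\]
\item[(ii)] If $n\ge0$ and $\alpha\le\alpha_0+\dots+\alpha_n$, then
\[
\norm{\cN_n[f](E^1,\dots,E^n)}_{T,\alpha}\le\beta^{-1}C^{n+1}h^{-n}e^{\alpha_0T}\Big(\sum_me^{|m|}\norm{f_m}_{L^1_p}\Big)\prod_i\norm{E^i}_{T,\alpha_i}.
\]
\item[(iii)] If $\norm E_{T,0}\le h/C$, then $\sum_n\psi^{[n]}$ converges uniformly for $0\le t\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\varphi|_*$ be the sum of the absolute values of the coefficients of a polynomial $\varphi(v,q)$. The operator $\cD_\xi$ raises the degree by at most three, and $|\cD_\xi\varphi|_*\le(2\deg\varphi+|\xi|)|\varphi|_*$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:phin}
|\varphi_j|_*\le(4+|\xi_1|)(6n+\Lambda)^{j-1}\le(6n+\Lambda)^j,\qquad1\le j\le n .
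\end{equation}
For real $0\le j\le n$ we have
\begin{equation}\label{eq:factorial}
(6n+\Lambda)^j\le n!\,h^{-j}e^{6n}e^{h\Lambda}.
\end{equation}
After symmetrization, the time integral in \eqref{eq:dyson} is $1/n!$ times an integral over $[0,t]^n$, with the pairs $(k_i,s_i)$ reordered inside the kernel. This cancels the factorial in \eqref{eq:factorial}. We continue to call the largest time $s_1$. If $\alpha\le\alpha_1+\dots+\alpha_n$, then
\begin{equation}\label{eq:weights}
e^{(\alpha+h|k|)(T-t)}e^{h\Lambda}\le e^{|m|}e^{-\beta(t-s_1)}\prod_ie^{(\alpha_i+h|k_i|)(T-s_i)} .
\end{equation}
Under the hypothesis of (ii), the right-hand side acquires a factor $e^{\alpha_0(T-t)}$, whose integral is at most $\beta^{-1}e^{\alpha_0T}$. This proves (ii).

For (i), we use the elementary bounds
\begin{equation}\label{eq:osc}
\Big|\int\varphi\gamma e^{-i\Xi v}\,d\bp\Big|\les(1+\deg\varphi)^4|\varphi|_*\jb\Xi^{-4},\qquad\Big|\int\varphi e^{-i\Xi v}\,d\bp\Big|\les|\varphi|_*\jb\Xi^{-1/2},
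\end{equation}
proved in Appendix~\ref{app:aux}. Fix the $k_i$ and $s_i$ and integrate first in $t$, noting that $\xi_1=k(t-s_1)$ and $\p_t\Xi=k\ne0$. For $m=\pm1$, the claim follows from \eqref{eq:phin}--\eqref{eq:osc} and
\[
\e\int_{s_1}^\infty e^{-\beta(t-s_1)}(4+|\xi_1|)\jb\Xi^{-4}\,dt\les\e\,\frac{4+|k|/\beta}{|k|}\les1+\frac\e\beta .
\]
For $m=0$ we have $\Xi=\xi_n$. Undoing the last integration by parts gives
\[
\Big|\int\varphi_ne^{-i\Xi v}\,d\bp\Big|=d\,\Big|\int vq\,\varphi_{n-1}e^{-i\Xi v}\,d\bp\Big|\les(4+|\xi_1|)^{1/2}(6n+\Lambda)^{n-3/2}\jb\Xi^{-1/2}.
\]
With $\tau=t-s_1$, we have $(4+|\xi_1|)^{1/2}\jb\Xi^{-1/2}\le2+\tau^{1/2}|\tau-\tau_0|^{-1/2}$ for some $\tau_0\in\R$. The integral of this against $e^{-\beta\tau}\,d\tau$ is $O(\beta^{-1})$, uniformly in $\tau_0$. Since $h^{3/2-n}\beta^{-1}\le h^{1-n}$, we obtain (i).

For (iii), we do not integrate by parts. Each term of $\psi^{[n]}$ then contains $n$ operators $\cD_\xi-d\,vq$ applied to $f_m$, with $\xi=ms_j+\sum_{i>j}k_i(s_j-s_i)$, and again $|\xi|\le\Lambda$. The resulting polynomial is bounded by $(2\deg f_m+6n+3+\Lambda)^n|f_m|_*$. As above, $|\psi^{[n]}|\le C_f(e^6\norm E_{T,0}/h)^n$.
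\end{proof}

\subsection{The Volterra operator}
The linearization about $\Psi_\e$ is governed by $\cK=\cN_1[\Psi^{\rm in}]$. Since
\begin{equation}\label{eq:phi1}
\varphi_1=v^2(1-2q^2)+ik(t-s)v^3q^2,
\end{equation}
formula \eqref{eq:dyson} gives $(\cK E)_k=\sum_{|m|\le1}K^m_kE_{k-m}$ for $k\ne0$. The $K_k^m$ are integral operators over $0<s<t$ with kernels
\begin{equation}\label{eq:kernels}
\begin{aligned}
K_k^0(t,s)&=\overline\psi\,\widehat{a_0}(k(t-s)),\\
K_k^m(t,s)&=\e\big[\widehat a(\Xi)-ims\,\widehat b(\Xi)\big],\qquad\Xi=k(t-s)+ms,\quad m=\pm1 .
\end{aligned}
\end{equation}
Here $a_0=-\iota d\,v^2\omega$ and $b=-\iota v^3\omega\gamma$, and $a-b'$ is the density in $v$ of $-\iota v^2(1-2q^2)\gamma\,d\bp$. Both $a$ and $b$ are real polynomials multiplied by a power of $1-v^2$ with exponent at least $11/2$. Hence $|\widehat a(\xi)|+|\widehat b(\xi)|\les\jb\xi^{-4}$, while $|\widehat{a_0}(\xi)|\les\jb\xi^{-3/2}$. Since $s\le|\Xi|+|k|(t-s)$,
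\begin{equation}\label{eq:kerbound}
|K_k^{\pm1}(t,s)|\les\e\jb\Xi^{-3}+\e\min\big(s,|k|(t-s)\big)\jb\Xi^{-4}.
\end{equation}

\begin{lemma}[Linear estimates]\label{lem:linear}
There is an absolute constant $C_0\ge1$ such that, for $0\le hT\le1$ and $\alpha,K>0$, the operator norms with respect to $\norm\cdot_{T,\alpha}$ satisfy
\begin{align}
\norm\cK&\le C_0\big(\overline\psi+\e+\e/\alpha\big),\label{eq:Kall}\\
\norm{\mathbf1_{|k|\ge K}\,\cK}&\le C_0\big(\overline\psi+\e+\e T/K\big),\label{eq:Khigh}\\
\norm{\mathbf1_{|k|\le K,\ t\ge T/2}\,\cK}&\le C_0\big(\overline\psi+\e+(\e/\alpha)e^{-\alpha T/(16K)}\big).\label{eq:Klow}
\end{align}
\end{lemma}

\begin{proof}
The weight at $(k,t)$ is at most $e^{1-\alpha(t-s)}$ times the weight at $(k-m,s)$. It therefore suffices to bound $\int_s^Te^{-\alpha(t-s)}|K_k^m|\,dt$. The kernel $K^0_k$ and the first term of \eqref{eq:kerbound} contribute $O(\overline\psi+\e)$. For the second term we use $\int\jb\Xi^{-4}\,dt\les1/|k|$. The two choices in the minimum then give \eqref{eq:Kall} and \eqref{eq:Khigh}.

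Now let $1\le|k|\le K$ and $t\ge T/2$. If $t-s\le T/(8K)$, then $|k|(t-s)\le T/8$ and $s\ge3T/8$. Thus $|k|(t-s)\le|\Xi|$, and the second term of \eqref{eq:kerbound} is bounded by the first. On the remaining times, $(t-s)e^{-\alpha(t-s)}\les\alpha^{-1}e^{-\alpha T/(16K)}$. This proves \eqref{eq:Klow}.
\end{proof}

We assume from now on that
\begin{equation}\label{eq:small}
C_0(\overline\psi+\e)\le\tfrac1{50},\qquad\text{so that}\qquad\norm\cK\le\tfrac12\quad\text{for }\alpha\ge\alpha_*:=4C_0\e .
\end{equation}
For data $\Psi^{\rm in}+\delta g$, we seek $E=\sum_{n\ge1}\delta^nE^{(n)}$. Since $\cN_0[\Psi^{\rm in}]=0$, the coefficients are determined by
\begin{equation}\label{eq:recursion}
\begin{aligned}
(I-\cK)E^{(n)}=\cR^{(n)}&:=\sum_{j\ge2}\ \sum_{n_1+\dots+n_j=n}\cN_j[\Psi^{\rm in}](E^{(n_1)},\dots,E^{(n_j)})\\
&\qquad+\sum_{j\ge0}\ \sum_{n_1+\dots+n_j=n-1}\cN_j[g](E^{(n_1)},\dots,E^{(n_j)}).
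\end{aligned}
\end{equation}
By \eqref{eq:small} and Lemma~\ref{lem:multi}, each $E^{(n)}$ is uniquely defined for all $t\ge0$, and all of its norms appearing in that lemma are finite.

\section{Linear instability}\label{sec:linear}

In this section we choose $g$ so that $E^{(1)}$ or $E^{(2)}$ grows exponentially. Let $\ell$ be a large integer. Writing $v=\cos\theta$, we introduce the Jackson-type kernel
\[
j_\ell(v)=\Big(\frac{1-\cos\ell\theta}{\ell^2(1-\cos\theta)}\Big)^8,
\]
which is a polynomial in $v$ of degree $8(\ell-1)$. In the variable $w=\ell^2(1-v)$,
\begin{equation}\label{eq:jackson}
0\le j_\ell\le\min\big(1,(2/w)^8\big),\qquad j_\ell\to\Big(\frac{1-\cos\sqrt{2w}}w\Big)^8\quad\text{as }\ell\to\infty .
\end{equation}
Put $Q=v^3(1-v^2)^2\omega j_\ell$ and
\begin{equation}\label{eq:g}
g=2\cos(3\ell x)\,qH(v)+2\cos(\ell x)\,G(v),\qquad H=\ell^{d+1}\frac{Q''}{v\omega},\qquad G(v)=\ell^{d-1}j_\ell(-v).
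\end{equation}
Both $qH$ and $G$ are polynomials of degree at most $8\ell$. By Markov's inequality, their $C^1$ norms are bounded by a fixed power of $\ell$. The first term of $g$ launches a shear wave from the pole $v=1$, and the second launches a density wave from $v=-1$.

\begin{proposition}[Exponential growth]\label{prop:growth}
For every $L\ge1$ there are $A,\rho_1\ge1$, depending only on $L$, with the following property. Suppose that \eqref{eq:small} holds and $\e A\le1$. Set $\mu=\e/A$ and $T_1=\rho_1\ell/\mu$. Then for all sufficiently large $\ell$ there exist $j\in\{1,2\}$ and $T_*\le T_1$ such that
\[
\sum_k\int_0^{T_*}|E_k^{(j)}(t)|\,dt\ge e^{L\ell+\mu T_*}.
\]
\end{proposition}

In the rest of this section, $C$ is an absolute constant. The constants in $\les$ and $O(\cdot)$ may depend on $\e$ and $A$, but not on $\ell$, $k$ or $n$.

The polynomial $\varphi_n$ is odd in $q$ for even $n$, and even in $q$ for odd $n$. In particular, $\cN_2[\Psi^{\rm in}]=0$. For $k\ge1$, the first two equations in \eqref{eq:recursion} are therefore
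\begin{equation}\label{eq:E12}
E^{(1)}_k=(\cK E^{(1)})_k+S\,\mathbf1_{k=3\ell},\qquad E^{(2)}_k=(\cK E^{(2)})_k+J_k^+E^{(1)}_{k-\ell}+J_k^-E^{(1)}_{k+\ell}.
\end{equation}
Here $S(t)=-\iota\int v\omega He^{-3i\ell tv}\,dv$, and $J_k^\pm$ has kernel
\begin{equation}\label{eq:J}
J_k^\pm(t,s)=-\iota\int\varphi_1\,G\,e^{-i(k(t-s)\pm\ell s)v}\,d\bp,
\end{equation}
with $\varphi_1$ as in \eqref{eq:phi1}. We measure each mode in the norm
\[
\norm y=\ell^{-1/2}\norm{e^{-\Phi}y}_{L^2(0,\infty)},\qquad\Phi(t)=\frac\ell2\Big(\frac{\mu t}\ell-1\Big)_+^2 .
\]
Note that $\norm{(1+t/\ell)^C}\les1$.

\subsection{The echo chain}
The quantity $\eta=kt$ is constant along a chain of echoes. We therefore introduce $\cH=L^2(\R,\ell^{-2}d\eta)$ and
\[
(U_ky)(\eta)=(e^{-\Phi}y)(\eta/k)\,\mathbf1_{\eta>0},\qquad\norm{U_ky}_\cH=(k/\ell)^{1/2}\norm y .
\]
Let $\cB$ be convolution with $\widehat b$. It multiplies $e^{-iv\eta}$ by $2\pi b(v)$, so it is bounded and self-adjoint on $\cH$. Define the self-adjoint operators $\cM_k=\frac12(\cB m_k+m_k\cB)$, where
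\begin{equation}\label{eq:mk}
m_k(\eta)=r^2\zeta_+\exp\big(-r^2\zeta(r\zeta-1)_+\big),\qquad r=\frac\ell{k+1},\quad\zeta=\frac{\mu\eta}{\ell^2}.
\end{equation}

\begin{lemma}[A single echo]\label{lem:echo}
For $k\ge2\ell$,
\begin{equation}\label{eq:opnorms}
\norm{K_k^0}\le C/\ell,\qquad\norm{K_k^1}\le C\e/\ell,\qquad\norm{K_k^{-1}}\le CA(\ell/k)^{1/2}.
\end{equation}
For $2\ell\le k\le4\ell$,
\begin{equation}\label{eq:approx}
\norm{U_kK_k^{-1}y-iA\cM_kU_{k+1}y}_\cH\le\frac{CA}\ell\norm y,\qquad\norm{\cM_k-\cM_{k-1}}\le\frac C\ell .
\end{equation}
\end{lemma}

\begin{proof}
Conjugation by the weight multiplies each kernel by $e^{\Phi(s)-\Phi(t)}\le1$. For $m=1$ we have $\Xi\ge k(t-s)$, so $|K_k^1|\le C\e\jb{k(t-s)}^{-3}$. Schur's test gives the first two bounds.

Now let $m=-1$ and $\rho=\mu s/\ell$, so that $\Phi'(s)=\mu(\rho-1)_+$. Where $|\Xi|\ge s/2$, we have $|K_k^{-1}|\le C\e\jb\Xi^{-3}$. Where $|\Xi|<s/2$, we have $t-s=(s+\Xi)/k\ge s/(2k)$. By convexity,
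\begin{equation}\label{eq:convex}
\Phi(t)-\Phi(s)\ge\frac{s\Phi'(s)}{2k}=\frac\ell{2k}\rho(\rho-1)_+ ,
\end{equation}
and hence $se^{\Phi(s)-\Phi(t)}\le C\mu^{-1}(k\ell)^{1/2}$. Schur's test gives the third bound.

In the variables $\eta=kt$ and $\eta'=(k+1)s$, we have $\Xi=\eta-\eta'$. The map $U_{k+1}y\mapsto U_kK_k^{-1}y$ has kernel
\[
\frac\e{k+1}\big[\widehat a(\Xi)+is\,\widehat b(\Xi)\big]e^{\Phi(s)-\Phi(t)}\mathbf1_{0<s<t}.
\]
We claim that, for $2\ell\le k\le4\ell$, $s>0$ and $t\in\R$,
\begin{equation}\label{eq:freeze}
s\big|e^{\Phi(s)-\Phi(t)}\mathbf1_{s<t}-e^{-s\Phi'(s)/(k+1)}\big|\le C\big(|\Xi|+\mu^{-1}\big).
\end{equation}
This is immediate if $|\Xi|\ge s/2$. Otherwise $s<t$, and both exponents are at most $-\rho(\rho-1)_+/8$ by \eqref{eq:convex}. Since $0\le\Phi''\le\mu^2/\ell$, Taylor's formula shows that they differ by at most $C(\mu\rho|\Xi|+\rho^2)/\ell$. Multiplying by $s=\ell\rho/\mu$ gives \eqref{eq:freeze}.

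Next observe that
\[
\frac{\e s}{k+1}e^{-s\Phi'(s)/(k+1)}=Am_k(\eta').
\]
By \eqref{eq:freeze} and Young's inequality, the map above differs from $iA\cB m_k$ by at most $CA/\ell$ in norm. The function in \eqref{eq:mk} is bounded and Lipschitz in $(r,\zeta)\in[\frac15,\frac12]\times\R$. Thus $\norm{m_k-m_{k-1}}_{L^\infty}\le C/\ell$ and $\norm{[\cB,m_k]}\le C\mu/\ell^2$, which proves \eqref{eq:approx}.
\end{proof}

The next two lemmas concern the system
\begin{equation}\label{eq:system}
y_k=K_k^{-1}y_{k+1}+K_k^0y_k+K_k^1y_{k-1}+F_k .
\end{equation}
The first says that very little is transferred to higher modes.

\begin{lemma}[Higher modes]\label{lem:up}
Fix $R\ge CA$, with $C$ a large absolute constant, and let $\ell$ be large depending on $R$. Suppose that $k_1\ge2\ell$, that \eqref{eq:system} holds for $k>k_1$, and that $\sup_{k\ge k_1}\norm{y_k}<\infty$. Then
\[
\sup_{k>k_1}R^k\norm{y_k}\les_R\ell^{-1}R^{k_1}\norm{y_{k_1}}+\sup_{k>k_1}R^k\norm{F_k}.
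\]
\end{lemma}

\begin{proof}
By \eqref{eq:opnorms}, we have $\norm{K_k^{-1}}\le R/4$ for all $k>k_1$, and $\norm{K_k^{-1}}\le1/4$ for $k\ge K$ if $K$ is large. The quantity $Y=\sup_{k>k_1}R^{\min(k,K)}\norm{y_k}$ is finite, and \eqref{eq:system} gives
\[
Y\le\Big(\frac14+\frac{CR}\ell\Big)Y+\frac{CR}\ell R^{k_1}\norm{y_{k_1}}+\sup_{k>k_1}R^k\norm{F_k}.
\]
We absorb the first term on the right and let $K\to\infty$.
\end{proof}

The second says that a chain which is small at its far end cannot have been amplified efficiently at any earlier stage.

\begin{lemma}[Logarithmic convexity]\label{lem:convex}
For each $\kappa\in(0,1)$ there are $c_\kappa\in(0,\frac12]$ and $C_\kappa$, independent of $\e$ and $A$, such that the following holds. Let $k_0\in\{3\ell,4\ell\}$ and let $n_*$ be an integer with $100\le n_*\le c_\kappa\ell$. Suppose that \eqref{eq:system} holds for $k_0-n_*-1\le k<k_0$, and that
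\[
\begin{aligned}
\norm{F_{k_0-n}}&\le\Theta(\kappa A/6)^n&&\text{for }1\le n\le n_*+1,\\
\norm{y_{k_0-n}}&\le\Theta(\kappa A/6)^n&&\text{for }n\in\{0,\,n_*+1,\,n_*+2\}.
\end{aligned}
\]
Then $\norm{y_{k_0-n}}\le C_\kappa\Theta(\kappa A)^n$ for $0\le n\le n_*+2$.
\end{lemma}

\begin{proof}
Put $z_n=(iA)^{-n}U_{k_0-n}y_{k_0-n}$ and $\cM^{(n)}=\cM_{k_0-n-1}$. By Lemma~\ref{lem:echo} and $\e A\le1$, for $0\le n\le n_*$ we have
\begin{equation}\label{eq:zn}
z_{n+1}=\cM^{(n)}z_n+e_n,\qquad\norm{e_n}_\cH\le\frac C\ell\sum_{i=0}^2\norm{z_{n+i}}_\cH+\frac{2\norm{F_{k_0-n-1}}}{A^{n+1}} .
\end{equation}
We compare $\norm{z_n}_\cH$ with the strictly log-concave sequence $\chi_n=\kappa^n\exp(-n^2/n_*-2^{-n})$. On the range $0\le n\le n_*+2$, its consecutive ratios lie in $[\kappa/20,2]$, and $(\kappa/6)^n\le e\,2^{-n}\chi_n$. Moreover,
\[
\frac{\chi_{n-1}\chi_{n+1}}{\chi_n^2}=\exp\Big(-\frac2{n_*}-2^{-n-1}\Big)\le1-\frac1{n_*}-2^{-n-2}.
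\]
Let $Y=\max_{0\le n\le n_*+2}\norm{z_n}_\cH/\chi_n$, which we may assume is positive, and let $n$ attain the maximum. If $n\in\{0,n_*+1,n_*+2\}$, then $Y\le2e\Theta$.

Otherwise, take the inner product of $z_n=\cM^{(n-1)}z_{n-1}+e_{n-1}$ with $z_n$. Since $\cM^{(n)}$ is self-adjoint and lies within $C/\ell$ of $\cM^{(n-1)}$,
\[
\norm{z_n}_\cH^2\le\Big(\norm{z_{n+1}}_\cH+\norm{e_n}_\cH+\frac C\ell\norm{z_n}_\cH\Big)\norm{z_{n-1}}_\cH+\norm{e_{n-1}}_\cH\norm{z_n}_\cH .
\]
Dividing by $(Y\chi_n)^2$ gives
\[
1\le1-\frac1{n_*}-2^{-n-2}+C'_\kappa\Big(\frac1\ell+2^{-n}\frac\Theta Y\Big),
\]
where $C_\kappa'$ depends only on $\kappa$. If $c_\kappa\le1/C'_\kappa$, this forces $Y\le4C'_\kappa\Theta$. Since $\chi_n\le\kappa^n$, the lemma follows.
\end{proof}

\subsection{The seed}
Let $y^0$ solve $y^0=S+K^0_{3\ell}y^0$. We show that this shear wave produces almost no echo, and that its beat with the density wave has phase velocity $1/2$.

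\begin{lemma}[The beat wave]\label{lem:seed}
We have $\norm{y^0}\les1$ and
\begin{equation}\label{eq:noecho}
\norm{K^m_{3\ell+m}y^0}\les\ell^{-3}\quad(m=\pm1),\qquad\norm{J_k^\pm}\les k\quad(k\ge3\ell).
\end{equation}
Moreover, there is a continuous function $\sigma_*$ of polynomial growth, nonzero almost everywhere, such that
\begin{equation}\label{eq:beat}
\norm{\ell J_{4\ell}^+y^0-e^{-2i\ell t}\sigma_*(t/\ell)}\to0\qquad\text{as }\ell\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The shear wave.} Put $\tau=t/\ell$. Both $Q$ and $Q'$ vanish at $v=\pm1$. Two integrations by parts and the substitution $w=\ell^2(1-v)$ give $S(t)=e^{-3i\ell t}\sigma_\ell(\tau)$, where
\[
\sigma_\ell(\tau)=9\iota\tau^2\int_0^{2\ell^2}c_dv^3\big(w(1+v)\big)^{\frac{d+3}2}j_\ell(v)\,e^{3i\tau w}\,dw .
\]
By \eqref{eq:jackson}, the density in this integral converges in $L^1((1+w)^2dw)$ to a nonzero function on $(0,\infty)$. Hence $\sigma_\ell=\sigma+o(1)\tau^2$ uniformly in $\tau$, where $\sigma$ is the corresponding limit, and
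\begin{equation}\label{eq:envelope}
|\p_\tau^i\sigma_\ell(\tau)|\les\tau^{2-i}(1+\tau)^2,\qquad i=0,1,2 .
\end{equation}
The operator $K^0_{3\ell}$ is a causal convolution whose kernel has $L^1$ norm $O(\ell^{-1})$. Summing the Neumann series, we find $y^0=e^{-3i\ell t}\widetilde\sigma(\tau)$, where $\widetilde\sigma-\sigma_\ell$ is the causal convolution of $\sigma_\ell$ with a kernel of $L^1$ norm $O(\ell^{-1})$. Since $\sigma_\ell(0)=\sigma_\ell'(0)=0$, two derivatives pass through this convolution. Thus $\widetilde\sigma$ also satisfies \eqref{eq:envelope}, and $\widetilde\sigma=\sigma+o(1)(1+\tau)^4$. In particular, $\norm{y^0}\les1$.

\emph{Step 2. Its echoes.} Let $k=3\ell+m$. Then $\Xi=kt-3\ell s$ and $e^{-3i\ell s}=e^{-ikt}e^{i\Xi}$. By \eqref{eq:kernels}, we must estimate
\[
\int_0^te^{i\Xi}\,\widehat\phi(\Xi)\,u(s)\,ds\qquad\text{for}\qquad(\phi,u)=\big(a,\widetilde\sigma(s/\ell)\big)\quad\text{and}\quad(\phi,u)=\big(b,s\widetilde\sigma(s/\ell)\big).
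\]
In both cases $u(0)=u'(0)=0$, and $|\p_s^iu|\les\ell^{-2}\jb s^{3-i}(1+\tau)^2$ for $i\le2$ and $s\le t$. We can write $e^{i\Xi}\widehat\phi(\Xi)=I''(\Xi)$, where
\[
I(\Xi)=-\int\frac{\phi(v)}{(1-v)^2}e^{i\Xi(1-v)}\,dv,\qquad|I(\Xi)|+|I'(\Xi)|\les\jb\Xi^{-3}.
\]
The decay holds because $\phi/(1-v)^2$ vanishes to order at least $7/2$ at $v=\pm1$. We integrate by parts twice in $s$, using $\p_s\Xi=-3\ell$ and $\Xi|_{s=t}=mt$. The integral is bounded by
\[
\ell^{-1}|I'(mt)u(t)|+\ell^{-2}|I(mt)u'(t)|+\ell^{-2}\int_0^t|I(\Xi)u''(s)|\,ds\les\ell^{-3}(1+\tau)^3 .
\]
This proves the first half of \eqref{eq:noecho}.

\emph{Step 3. The beat.} Now let $w=\ell^2(1+v)$. We have $\ell^2q^2\le2w$ and, by \eqref{eq:jackson}, $\int(1+w)^3G\,d\bp\les1$. Therefore $|J_k^\pm(t,s)|\les1+k(t-s)/\ell^2$. By convexity, $\Phi(t)-\Phi(s)\ge\Phi(t-s)$, so Young's inequality gives the second half of \eqref{eq:noecho}.

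For $k=4\ell$, formula \eqref{eq:J} reads $J_{4\ell}^+(t,s)=e^{i(4\ell t-3\ell s)}P_\ell(\tau,s/\ell)$, where
\[
P_\ell(\tau,\tau')=-\iota\int\big[v^2(1-2q^2)+4i(\tau-\tau')\ell^2v^3q^2\big]G\,e^{-i(4\tau-3\tau')w}\,d\bp .
\]
For $0\le\tau'\le\tau$, this function and its first two $\tau'$-derivatives are $O(1+\tau)$. Two integrations by parts give
\[
\begin{aligned}
J_{4\ell}^+y^0(t)&=e^{4i\ell t}\int_0^te^{-6i\ell s}P_\ell(\tau,s/\ell)\,\widetilde\sigma(s/\ell)\,ds\\
&=\frac i{6\ell}e^{-2i\ell t}P_\ell(\tau,\tau)\,\widetilde\sigma(\tau)+O\big(\ell^{-3}(1+\tau)^C\big).
\end{aligned}
\]
By \eqref{eq:jackson}, $P_\ell(\tau,\tau)$ converges uniformly to a nonzero multiple $P_\infty(\tau)$ of
\[
\int_0^\infty w^{\frac{d-3}2}\Big(\frac{1-\cos\sqrt{2w}}w\Big)^8e^{-i\tau w}\,dw .
\]
This proves \eqref{eq:beat} with $\sigma_*=\frac i6P_\infty\sigma$. Both $P_\infty$ and $\sigma/\tau^2$ are Fourier transforms of nonzero integrable functions supported on a half-line. They are therefore boundary values of nonzero bounded holomorphic functions on a half-plane, and so they are nonzero almost everywhere.
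\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth} (Exponential growth)]
Let $\kappa=|b(1/2)|\in(0,1)$ and $\kappa'=\kappa/6$. Put $c=\min(c_\kappa,c_{\kappa'})$ and $n_*=\lfloor c\ell\rfloor$. Choose $A$, and then $\rho_1$, so that
\begin{equation}\label{eq:Achoice}
(\kappa'A/6)^{c/2}\ge e^{L+3},\qquad\tfrac12(\rho-1)^2\ge8C_0A\rho\quad\text{for }\rho\ge\rho_1 .
\end{equation}
The second condition says that $\Phi(t)\ge2\alpha_*t$ for $t\ge T_1$. Fix $R\ge A$ as in Lemma~\ref{lem:up}. Suppose that the conclusion fails along a sequence $\ell\to\infty$.

\emph{Step 1. A bound on all modes.} Let $\mathcal I(t)=\sum_{j\le2}\sum_k\int_0^t|E_k^{(j)}|\,ds$. If we do not integrate by parts on the sphere, we see that the kernels of $\cK$ and $\cN_1[g]$ are $O(\ell^C(1+s))$, uniformly in $k$. Also $|S|\les\ell^C$. Hence
\[
|E_k^{(j)}(t)|\les\ell^C(1+t)\big(1+\mathcal I(t)\big),\qquad j=1,2 .
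\]
For $t\le T_1$, we use $\mathcal I(t)\le2e^{L\ell+\mu t}$ and $\mu t-\Phi(t)\le3\ell/2$. For $t\ge T_1$, we use $\mathcal I(t)\les\ell^C(1+t)e^{\alpha_*t}$, which follows from \eqref{eq:small} with $h=0$. Together with \eqref{eq:Achoice}, these bounds give, for large $\ell$,
\begin{equation}\label{eq:farend}
\sup_k\norm{E_k^{(j)}}\le e^{(L+2)\ell}\le e^{-\ell}(\kappa'A/6)^n\qquad\text{for }j=1,2\text{ and }n\ge n_* .
\end{equation}
This supplies the condition at the lower end of the chain in every application of Lemmas~\ref{lem:up} and~\ref{lem:convex} below.

\emph{Step 2. The first coefficient.} The sequence $\widetilde y_k=E_k^{(1)}-y^0\mathbf1_{k=3\ell}$ solves \eqref{eq:system} with sources only at $k=3\ell\pm1$. By \eqref{eq:noecho}, these sources have size $O(\ell^{-3})$. We apply Lemma~\ref{lem:up} with $2R$ and $k_1=3\ell-n_*$, and then Lemma~\ref{lem:convex} with $\kappa'$ and $k_0=3\ell$. This gives
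\begin{equation}\label{eq:first}
\norm{\widetilde y_{3\ell-n}}\les\ell^{-3}\begin{cases}(2R)^n,&n\le0,\\(\kappa'A)^n,&0\le n\le n_*+2.\end{cases}
\end{equation}

\emph{Step 3. The second coefficient.} By \eqref{eq:E12}, the sequence $y_k=\ell E_k^{(2)}$ solves \eqref{eq:system} with $F_k=(\ell J_{4\ell}^+y^0)\mathbf1_{k=4\ell}+\widetilde F_k$. For $k\ge3\ell$ we have $\widetilde F_k=\ell J_k^+\widetilde y_{k-\ell}+\ell J_k^-\widetilde y_{k+\ell}$. By \eqref{eq:noecho} and \eqref{eq:first},
\begin{equation}\label{eq:sources}
\norm{\widetilde F_{4\ell-n}}\les\ell^{-1}\begin{cases}R^n,&n\le0,\\(\kappa A/6)^n,&0\le n\le n_*+2.\end{cases}
\end{equation}
Lemma~\ref{lem:up} with $k_1=4\ell-n_*$ gives $\norm{y_{4\ell}}+\norm{y_{4\ell-1}}\les1$. The same lemma with $k_1=4\ell$ then gives $\norm{y_{4\ell+1}}\les\ell^{-1}$. From the equation at $k=4\ell$ and from Lemma~\ref{lem:convex} with $\kappa$ and $k_0=4\ell$, we conclude that
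\begin{equation}\label{eq:second}
\norm{y_{4\ell}-\ell J_{4\ell}^+y^0}\les\ell^{-1},\qquad\norm{y_{4\ell-n}}\les(\kappa A)^n\quad\text{for }0\le n\le n_*+2 .
\end{equation}

\emph{Step 4. Conclusion.} Let $z_n=(iA)^{-n}U_{4\ell-n}y_{4\ell-n}$. By \eqref{eq:second}, $\norm{z_n}_\cH\les\kappa^n$ uniformly in $\ell$ and $n\le n_*+2$. We now compute $z_n$ for fixed $n$ as $\ell\to\infty$. For $Z\in L^2(\R)$, put
\[
(WZ)(\eta)=e^{-i\eta/2}Z(\mu\eta/\ell^2),\qquad\norm{WZ}_\cH=\mu^{-1/2}\norm Z_{L^2}.
\]
In the variable $\zeta=\mu\eta/\ell^2$, the weight $e^{-\Phi(\eta/4\ell)}$ decreases to the indicator function of $\{\zeta\le4\}$. So \eqref{eq:beat} and \eqref{eq:second} give
\[
z_0=WZ_0+o(1),\qquad Z_0(\zeta)=\sigma_*\Big(\frac\zeta{4\mu}\Big)\mathbf1_{0<\zeta<4}.
\]
By Plancherel's theorem and dominated convergence, $\cB WZ=2\pi b(1/2)WZ+o(1)$. If $Z$ is supported in $[0,4]$, then \eqref{eq:mk} gives $m_{4\ell-n-1}WZ=W(\zeta Z/16)+o(1)$. By \eqref{eq:zn} and \eqref{eq:sources}, we have $z_{n+1}=\cM_{4\ell-n-1}z_n+O(\ell^{-1})$. By induction,
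\[
z_n=W\Big[\Big(\frac{\pi b(1/2)\zeta}8\Big)^nZ_0\Big]+o(1).
\]
Since $\kappa=|b(1/2)|$, it follows that $\norm{(\pi\zeta/8)^nZ_0}_{L^2}$ is bounded in $n$. This is impossible, because $Z_0\ne0$ almost everywhere on $(8/\pi,4)$.
\end{proof}

\section{Nonlinear instability}\label{sec:nonlinear}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Instability of phase mixing solutions)]
Apply Proposition~\ref{prop:growth} with $L=22\lambda+12$. Take $\e$ so small that \eqref{eq:small} holds, $\e A\le1$ and $\e\le\overline\psi/4$. Set
\[
\beta=\frac\mu4=\frac\e{4A},\qquad N=\lceil16C_0A\rceil,\qquad h=\frac1{400C_0AT_1},
\]
so that $N\beta\ge\alpha_*$. In this proof, constants may depend on $\lambda$ but not on $\e$ or $\ell$. We take $\ell$ large depending on $\lambda$ and $\e$. In particular, $h\le\beta^2$.

Write $[E]_{T,\alpha}=h^{-1}\norm E_{T,\alpha}$. For $T\le T_1$, parts (i) and (ii) of Lemma~\ref{lem:multi} become
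\begin{equation}\label{eq:normalized}
\begin{aligned}
\big[\cN_j[\Psi^{\rm in}](E^1,\dots,E^j)\big]_{T,\alpha}&\le C_1^j\prod_i[E^i]_{T,\alpha_i},\\
\big[\cN_j[g](E^1,\dots,E^j)\big]_{T,\alpha}&\le C_1^{j+1}e^{4\ell+\alpha_0T}\prod_i[E^i]_{T,\alpha_i}.
\end{aligned}
\end{equation}

\emph{Step 1. The time and the dominant order.} Let $\theta\in(0,1)$ be a small constant, to be fixed below, and define
\[
X(T)=\max_{1\le n\le N}\big(\theta^{n-1}[E^{(n)}]_{T,n\beta}\big)^{1/n}.
\]
Choose $T\in[0,T_1]$ to maximize the continuous function $e^{-2\beta T}X(T)$, and write $X=X(T)$. Proposition~\ref{prop:growth} gives $X(T_*)\ge\theta e^{L\ell/2+2\beta T_*}$. Therefore
\begin{equation}\label{eq:Xlarge}
X\ge\theta e^{L\ell/2+2\beta T}.
\end{equation}
On the other hand, induction on \eqref{eq:recursion}, using \eqref{eq:small} and \eqref{eq:normalized} with every rate equal to $N\beta$, gives $[E^{(n)}]_{T,N\beta}\les e^{n(4\ell+N\beta T)}$ for $n\le N$. Thus $X\les e^{4\ell+N\beta T}$. Since $L\ge12$ and $T\le T_1$, we find
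\begin{equation}\label{eq:Tsize}
\e T\approx\ell,\qquad h\approx1/T .
\end{equation}

Let $n_0$ attain the maximum in $X(T)$. Then $[E^{(n)}]_{T,n\beta}\le\theta^{1-n}X^n$ for $n\le N$, with equality at $n=n_0$. Every term in the first sum in \eqref{eq:recursion} has at least two factors. Hence \eqref{eq:normalized} with $\alpha_0=\beta$ gives
\[
[\cR^{(n_0)}]_{T,n_0\beta}\les\big(\theta+e^{4\ell+\beta T}X^{-1}\big)[E^{(n_0)}]_{T,n_0\beta},
\]
with a constant independent of $\theta$. We fix $\theta$ small. By \eqref{eq:Xlarge}, for large $\ell$,
\begin{equation}\label{eq:almost}
[E^{(n_0)}-\cK E^{(n_0)}]_{T,n_0\beta}\le\tfrac1{10}[E^{(n_0)}]_{T,n_0\beta}.
\end{equation}

\emph{Step 2. Localization.} Let $K_+=50C_0\e T$ and $K_-=c_1\e T$, where $c_1\in(0,1)$ is so small that $4C_0Ae^{-1/(64Ac_1)}\le1/50$. Let $t_*=6/\beta$. Then $hK_+\le\beta/2$, and $t_*\le T/2$ for large $\ell$. We claim that the region
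\[
\Omega=\{(k,t):K_-\le|k|\le K_+,\ T-t_*<t<T\}
\]
carries at least half of $[E^{(n_0)}]_{T,n_0\beta}$.

On $\{|k|\le K_+,\ t\le T-t_*\}$, the weight for the final time $T$ is at most $e^{(n_0+1/2)\beta t_*}$ times the weight for the final time $T-t_*$. By the choice of $T$, we have $X(T-t_*)\le e^{-2\beta t_*}X$. So this region carries a fraction at most $e^{-(n_0-1/2)\beta t_*}\le e^{-3}$.

The rest of the complement of $\Omega$ lies in $\{|k|\ge K_+\}\cup\{|k|\le K_-,\ t\ge T/2\}$. By \eqref{eq:almost}, \eqref{eq:Khigh} and \eqref{eq:Klow}, it carries a fraction at most $\frac1{10}+\frac2{50}+\frac2{50}$. This proves the claim. On $\Omega$ the weight is at most $e^{6(N+1)}$, and so
\begin{equation}\label{eq:localized}
h^{-1}\sum_{K_-\le|k|\le K_+}\int_{T-t_*}^T|E_k^{(n_0)}(t)|\,dt\gtrsim X^{n_0}.
\end{equation}

\emph{Step 3. Summation of the series.} The rates $\beta_n=\min(n,N)\beta$ are subadditive in $n$. For $0<r\le1$, let
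\[
\Sigma_m=\sum_{n\le m}(r/X)^n[E^{(n)}]_{T,\beta_n}.
\]
For $n>N$, we have $[E^{(n)}]_{T,\beta_n}\le2[\cR^{(n)}]_{T,\beta_n}$ by \eqref{eq:small}. Also $e^{4\ell+\beta T}\le X$ by \eqref{eq:Xlarge}. Hence \eqref{eq:normalized} gives
\[
\Sigma_{m+1}\le N\theta^{1-N}r+2\sum_{j\ge2}(C_1\Sigma_m)^j+2C_1r\sum_{j\ge0}(C_1\Sigma_m)^j .
\]
Put $C_2=2(N\theta^{1-N}+4C_1)$ and fix $r$ small, independently of $\e$ and $\ell$. By induction, $\Sigma_m\le C_2r$ for all $m$. Thus
\[
E^\delta=\sum_{n\ge1}\delta^nE^{(n)}
\]
is holomorphic in $|\delta|<r/X$, and $\norm{E^\delta}_{T,0}\le C_2rh$. All sums converge absolutely, so \eqref{eq:recursion} gives
\begin{equation}\label{eq:fixed}
E^\delta=\sum_{j\ge0}\cN_j[\Psi^{\rm in}+\delta g](E^\delta,\dots,E^\delta).
\end{equation}

Let $\delta$ be real, so that $E^\delta$ is real. For small $r$, Lemma~\ref{lem:multi}(iii) applies. The Duhamel series converges to a continuous distributional solution $\psi$ of the transport equation in \eqref{eq:planar}, with shear rate $E^\delta$ and data $\Psi^{\rm in}+\delta g$. Because of the weight $e^{h|k|(T-t)}$, we have $E^\delta\in L^1(0,T';C^m(\T))$ for every $m$ and every $T'<T$. Hence $\psi$ is the solution given by characteristics. It is continuous on $[0,T)$ with values in smooth functions of $(x,\bp)$.

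Equation \eqref{eq:fixed} is now the second equation in \eqref{eq:planar}. It follows that $\psi$ is a smooth solution of \eqref{eq:psi}--\eqref{eq:stokes} on $[0,T)$.

\emph{Step 4. A real amplitude.} Choose $\chi_k(t)$ of modulus one such that $\chi_kE_k^{(n_0)}=|E_k^{(n_0)}|$, and define
\[
F(z)=h^{-1}\sum_{K_-\le|k|\le K_+}\int_{T-t_*}^T\chi_k(t)E_k^{zr/X}(t)\,dt,\qquad|z|<1 .
\]
This function is holomorphic and bounded by $C_2r$. By \eqref{eq:localized}, its Taylor coefficient of order $n_0\le N$ is bounded below by a positive constant. Hence $\max_{0\le z\le1/2}|F(z)|\gtrsim1$. Otherwise, Montel's theorem would give a limit of such functions that vanishes on $[0,\frac12]$ and has a nonzero Taylor coefficient.

By \eqref{eq:Tsize}, there is therefore a real $\delta\in(0,r/X)$ such that
\begin{equation}\label{eq:integrated}
\int_{T-t_*}^T\ \sum_{K_-\le|k|\le K_+}|E_k^\delta(t)|\,dt\gtrsim\frac1T .
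\end{equation}
Since $t_*\approx1/\e$, the integrand is $\gtrsim\e/T$ at some time $t\in(T/2,T)$. This is \eqref{eq:wiener}, and $t\to\infty$ as $\ell\to\infty$.

Finally, $g$ has degree $3\ell$ in $x$ and at most $8\ell$ in $\bp$, so $\norm g_\lambda\le\ell^Ce^{11\lambda\ell}$. By \eqref{eq:Xlarge}, $\norm{\delta g}_\lambda\le e^{-\ell}$ for large $\ell$. In view of \eqref{eq:Tsize}, this gives \eqref{eq:close}. Likewise $\norm{\delta g}_{L^\infty}\to0$, so the data are positive for large $\ell$, and positivity is preserved along characteristics.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main} (Failure of nonlinear Landau damping)]
Apply Theorem~\ref{thm:main} with $\lambda=n$, and call the resulting constant $c_n$. We have $\norm{\Psi_\e(0)-\overline\psi}_n=C_n\e$ for some $C_n$. Choose an admissible $\e_n$ so small that
\[
C_n\e_n\le1/n,\qquad c_n^{3/2}\e_n^{1/2}\ge nC_n\e_n .
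\]
Among the solutions given by the theorem, choose one whose time $t_n$ satisfies $t_n\ge\exp(n/(c_n\e_n))$ and $e^{-c_n\e_nt_n}\le C_n\e_n$. Then $\norm{f_n^{\rm in}}_\lambda\le2C_n\e_n$ for $n\ge\lambda$. Assertions (i) and (ii) follow from \eqref{eq:Hs}.

For (iii), let $\widetilde\psi(x,\bp)=\psi(x+tv,\bp,t)$. The rotation field $D=v\p_q-q\p_v$ is divergence-free on the sphere, and $De^{-iktv}=iktq\,e^{-iktv}$. By \eqref{eq:planar},
\[
ikt\,E_k(t)=\iota\int e^{-iktv}D(v\widetilde\psi_k)\,d\bp .
\]
Hence $\norm{\widetilde\psi}_{L^2_xH^1_p}\gtrsim t\norm{\nabla\bu(t)}_{H^1}$, and (iii) follows from (ii).
\end{proof}

\appendix
\section{Proof of auxiliary estimates}\label{app:aux}

\begin{proof}[Proof of \eqref{eq:osc}]
It suffices to treat a monomial $\varphi=v^jq^m$. Both integrals vanish if $m$ is odd. If $m$ is even, then
\[
\int v^jq^mF(v)\,d\bp=c_{d,m}\int_{-1}^1v^j(1-v^2)^{\frac{m+d-3}2}F(v)\,dv,\qquad0<c_{d,m}\le2\pi .
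\]
After multiplication by $\gamma$, the exponent of $1-v^2$ is at least $11/2$. The first three derivatives of the density then vanish at $v=\pm1$, and the fourth is $O((1+j+m)^4)$. Four integrations by parts give the first bound.

Without $\gamma$, the density is $(1-v^2)^{-1/2}$ times a function whose supremum and total variation are bounded by an absolute constant. Let $|\Xi|\ge2$. The region $1-|v|\le|\Xi|^{-1}$ contributes $O(|\Xi|^{-1/2})$. On its complement, the density has supremum and total variation $O(|\Xi|^{1/2})$. One integration by parts then gives the second bound.
\end{proof}

The same argument applies to $a_0'$. Since $a_0(\pm1)=0$, it yields the estimate $|\widehat{a_0}(\xi)|\les\jb\xi^{-3/2}$ used in Section~\ref{sec:planar}.

\end{document}
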